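\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vs}{\varsigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\NSym}{\mathsf{NSym}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The $q$-Poirier-Reutenauer algebra for arbitrary $q$]{The $q$-Poirier-Reutenauer algebra and $q$-symmetric functions for arbitrary $q$}
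\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the $q$-Poirier-Reutenauer algebra projects into the $q$-symmetric functions when $q=-1$, and left the case of general $q$ open. We settle it over every commutative ring. The projection is onto all $q$-quasisymmetric functions exactly when $1-q^2$ is invertible. Over a field, its image consists of $q$-symmetric functions if and only if $q=\pm1$, or $q$ is neither a root of unity nor a zero of one of a sequence of explicit rational functions $y_n$. We also give finitely many defining relations for the $q$-symmetric functions whenever $q$ is not a root of unity. Finally, we show that the $y_n$ have infinitely many zeros off the unit circle, and none on the positive real axis.
\end{abstract}
\maketitle

\section{Introduction}

The Hopf algebra $\Sym$ of symmetric functions is the image of a canonical map from the noncommutative symmetric functions $\NSym$ to the quasisymmetric functions $\QSym$. This map factors through the Hopf algebra of standard Young tableaux of Poirier and Reutenauer \cite{PR}. Each tableau is sent to the Schur function of its shape, so the algebra of tableaux has the same image as $\NSym$.

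Thibon and Ung \cite{TU} deformed $\QSym$ to an algebra $\QSym_q$ in $q$-commuting variables. The image of the corresponding forgetful map $\phi:\NSym\to\QSym_q$ is the algebra $\Sym_q$ of $q$-symmetric functions. They showed that $\phi$ is bijective for generic $q$. Ellis and Khovanov \cite{EK} determined $\Ker\phi$ at $q=-1$, constructed the odd Schur functions, and tabulated the values of $q$ at which $\phi$ degenerates in degrees up to $7$. More recently, Zemel \cite{Zem} computed the antipode of $\QSym_q$.

Li \cite{Li} constructed a $q$-analogue $\PR'_q$ of the algebra of tableaux, together with maps
\[
\NSym\longrightarrow\PR'_q\stackrel{\pi'_q}{\longrightarrow}\QSym_q
\]
whose composite is $\phi$. His realization of the odd Schur functions rests on \cite[Theorem 5.2]{Li}, which states that $\pi'_q(\PR'_q)\subseteq\Sym_q$ for $q=-1$. For general $q$ this inclusion is left as a question mark in the commuting diagram of \cite[Prop.~4.4]{Li}, because $\Ker\phi$ was unknown. To our knowledge it had been decided only for $q=\pm1$ and in the trivial case where $\phi$ is surjective.

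In this paper we answer the question for every $q$. The image can be found without knowing $\Ker\phi$: over any commutative ring, $\pi'_q(\PR'_q)$ is the whole of $\QSym_q$ if and only if $1-q^2$ is invertible (Theorem \ref{image}). We deduce that the inclusion holds exactly when the ground ring is a product of a ring in which $q^2=1$ and a ring over which $\phi$ is bijective (Theorem \ref{diagram}). The proof uses Lam's up and down operators on tableaux \cite{Lam}, split according to rows in the manner of Fomin's local rules \cite{Fom}.

To make the answer explicit over a field, we then study $\phi$ through the series
\begin{equation}\label{series}
y_n(q)=\sum_{\ga\in\mathbb N^{n-1}}(-1)^{\ga_1+\dots+\ga_{n-1}}\,q^{\sum_{1\le a\le b\le n-1}\max(\ga_a,\dots,\ga_b)},
\end{equation}
which are rational functions of $q$. If $q$ is not a root of unity, then $\Sym_q$ is freely generated by the power sums $\sum_ix_i^n$ with $y_n(q)\ne0$, and only finitely many $n$ are missing. At a root of unity $\Ker\phi$ is never finitely generated (Theorem \ref{kernel}). Over $\mathbb C$, Li's inclusion therefore fails precisely at the roots of unity of order at least $3$ and at those zeros of the $y_n$ that are not roots of unity. The latter form an infinite set of algebraic units in the annulus $1/3<|q|<3$, containing no positive real number (Theorem \ref{complex}).

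One ingredient of this second part is not new. The existence of free primitive generators away from roots of unity is the graded form of the rigidity theorem for $q$-bimonoids of Aguiar and Mahajan \cite[Chapter 13]{AM}, and our generators are an instance of their $q$-logarithm. Similar generators occur in Bozec's work \cite{Boz}. The abstract of the thesis \cite{Th} also announces isomorphisms with $q$-tensor and $q$-shuffle algebras outside a set of algebraic integers. What we add is the formula \eqref{series} for the obstruction and the study of its zeros. We do not obtain a presentation of $\Sym_q$ at roots of unity of order at least $3$, and we do not know whether some $y_n$ has a zero in the interval $(-1,0)$.

Section 2 fixes the notation. Section 3 introduces the operators and proves the key independence lemma. In Section 4 we determine the image of $\PR'_q$ and decide when the diagram can be completed. Section 5 describes $\Ker\phi$, and Section 6 treats complex parameters.

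\section{Preliminaries on $q$-(quasi)symmetric functions}

\subsection{Compositions and tableaux}
Let $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A composition $\al=(\al_1,\dots,\al_r)\vDash n$ has length $\ell(\al)=r$, and its descent set $\des(\al)\subseteq[n-1]$ consists of its proper partial sums. We write $\al\preceq\be$ if $\des(\al)\subseteq\des(\be)$, and $\tilde\al$ for the partition obtained by sorting $\al$. The transpose of a partition $\la$ is $\la^T$. We put
\begin{equation}\label{nu}
\nu(\al)=\sum_{i<j}\al_i\al_j=\binom n2-\sum_i\binom{\al_i}2=\frac12\sum_i\al_i(n-\al_i).
\end{equation}
This is also the number of intervals of $[n-1]$ that meet $\des(\al)$.

For tableaux we follow \cite{Ful}, and all our tableaux are standard. An entry $i$ is a descent of $T$ if $i+1$ lies in a lower row, and $c(T)$ is the composition with the same descent set as $T$. For tableaux $S,T$ of the same shape, let $\ell(S,T)$ be the number of inversions of the permutation with insertion tableau $S$ and recording tableau $T$. Inverting the permutation gives $\ell(S,T)=\ell(T,S)$. By Reifegerste's theorem \cite[Theorem 4.3]{Rei}, there is an integer $\kappa_\la$ depending only on the common shape $\la$ such that
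\begin{equation}\label{sign}
\ell(S,T)\equiv\kappa_\la+\inv(S)+\inv(T)\pmod 2.
\end{equation}
Here $\inv(T)$ counts the pairs of entries of $T$ in which the larger entry lies in a higher row.

\subsection{The forgetful map and the $q$-Poirier-Reutenauer algebra}
Let $k$ be a commutative ring and $q\in k$ an invertible element. We recall the following from \cite[\S\S2--4]{Li}.

Take variables with $x_jx_i=qx_ix_j$ for $j>i$. The algebra $\QSym_q$ has the basis $M_\al=\sum_{i_1<\dots<i_r}x_{i_1}^{\al_1}\cdots x_{i_r}^{\al_r}$, and its coproduct deconcatenates $\al$. The algebra $\NSym$ is free on $H_1,H_2,\dots$, with $H_0=1$ and $\Delta H_n=\sum_aH_a\otimes H_{n-a}$. Both are graded $q$-Hopf algebras. This means that the coproduct is multiplicative for the rule $(a\otimes b)(c\otimes d)=q^{|b||c|}ac\otimes bd$.

Write $H_\al=H_{\al_1}\cdots H_{\al_r}$. The two algebras are dual under $\lan M_\al,H_\be\ran=\de_{\al,\be}$. The basis $F_\al=\sum_{\be\succeq\al}M_\be$ is dual to the ribbon basis $R_\al$, which is defined by $H_\al=\sum_{\be\preceq\al}R_\be$. A further basis of $\NSym$ is
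\[
E_\al=\sum_{\des(\be)\supseteq[n-1]\setminus\des(\al)}R_\be\qquad(\al\vDash n).
\]
The forgetful map is the homomorphism of $q$-Hopf algebras given by $\phi(H_n)=h_n=\sum_{\al\vDash n}M_\al$, and $\Sym_q$ is its image.

The algebra $\PR'_q$ has a basis indexed by tableaux. The map $\pi'_q$ sends the basis element indexed by a tableau $T$ of shape $\la$ to
\[
\vs_T=\sum_{Q\text{ of shape }\la}q^{\ell(T,Q)}F_{c(Q)}.
\]
Let $I_q=\pi'_q(\PR'_q)$ be the span of the $\vs_T$. By \cite[Theorem 3.1 and the proof of Prop.~4.4]{Li},
\begin{equation}\label{ribbon}
\phi(R_\al)=\sum_{c(T)=\al}\vs_T .
\end{equation}
Hence $\Sym_q\subseteq I_q\subseteq\QSym_q$, and Li's question asks when $I_q=\Sym_q$.

\section{Up and down operators on tableaux}

\subsection{Commutation relations}
Let $V$ be the free $k$-module on all tableaux, including the empty one $\varnothing$. Let $T$ have shape $\la\vdash n$, and let $i\ge1$. We define $u_iT$ by placing $n+1$ at the end of row $i$, with $u_iT=0$ if the result is not a tableau.

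If $\la_i>\la_{i+1}$, perform reverse row insertion from the last box of row $i$. This ejects an entry $p$, and we let $T'$ be the standardization of what remains. We put $D_iT=q^{n-p}T'$. If $\la_i=\la_{i+1}$, we put $D_iT=0$. The sums $\sum_iu_i$ and $\sum_iD_i$ are the operators attached to the graphs of \cite[\S6]{Lam}. It is convenient to rescale, so let $d_i=q^{1-i}D_i$.

\begin{lemma}\label{rel}
As operators on $V$,
\begin{equation}\label{wick}
d_1u_1=1,\qquad d_{i+1}u_{i+1}=u_id_i,\qquad d_iu_j=q\,u_jd_i\quad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ have shape $\la\vdash n$. The first relation holds because $D_1$ ejects $n+1$ from $u_1T$.

Both sides of the second relation kill $T$ unless $\la_i>\la_{i+1}$. In that case, reverse insertion in $u_{i+1}T$ moves $n+1$ to the end of row $i$. The displaced entry then travels as in the computation of $D_iT$. The ejected entry is the same and there is one more box, so $D_{i+1}u_{i+1}T=q\,u_iD_iT$.

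For the third relation, let $\mu$ arise from $\la$ by adding $1$ to $\la_j$ and subtracting $1$ from $\la_i$. Both sides kill $T$ unless $\mu$ is a partition. If it is one, then so are the union and the intersection of $\la$ and $\mu$, so all four operations are possible. Reverse insertion from row $i$ of $u_jT$ never moves $n+1$, so it follows the same path as in $T$. The extra box again gives a factor $q$.
\end{proof}

Let $\cW_m$ be the algebra with generators $u_i,d_i$ for $i\in[m]$ and relations \eqref{wick}. We grade it by $\deg u_i=1$ and $\deg d_i=-1$. The relations turn every word into a multiple of a \emph{normal word} $XZ$ of the same degree, where $X$ is a word in the $u_i$ and $Z$ is a word in the $d_i$.

Let $\epsilon:V\to k$ take the coefficient of $\varnothing$. If $S$ is a tableau whose entry $j$ lies in row $s_j$ for $j\in[n]$, put $D_S=D_{s_1}\cdots D_{s_n}$. Formula \eqref{inverse} below is the path weight formula of \cite[\S6]{Lam}.

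\begin{lemma}\label{null}
For tableaux $S$ and $T$,
\begin{equation}\label{inverse}
\epsilon(D_ST)=\begin{cases}q^{\ell(S,T)}&\text{if $S$ and $T$ have the same shape},\\0&\text{otherwise.}\end{cases}
\end{equation}
The submodule $N=\{v\in V:\epsilon(D_Sv)=0\text{ for all }S\}$ is stable under all $u_i$ and $d_i$. If $v\in N$, then the component of $v$ in each shape lies in $N$.
\end{lemma}

\begin{proof}
Let $D$ be a word in the $D_i$. Then $\epsilon(DT)\ne0$ only if $D$ removes all the boxes of $T$ one corner at a time. This means that $D=D_S$ for some $S$ of the same shape as $T$. In that case $D_S$ performs the inverse Robinson-Schensted algorithm on the pair $(T,S)$. It ejects the letters $w_n,\dots,w_1$ of the corresponding permutation, and $w_j$ contributes the exponent $\#\{i<j:w_i>w_j\}$. This proves \eqref{inverse}, and with it the last assertion.

It also shows that $\epsilon(Zv)=0$ for $v\in N$ and every word $Z$ in the $d_i$. Since $\epsilon u_i=0$, rewriting in normal words gives $\epsilon(Av)=0$ for every word $A$ in the $u_i$ and $d_i$. Hence $N$ is stable.
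\end{proof}

\subsection{Independence of the column operators}
Put $g_0=1$, $g_a=u_a\cdots u_2u_1$ and $p_i=u_id_i$. Thus $g_a$ adds one box to each of the first $a$ rows. The relations \eqref{wick} give $d_ag_a=g_{a-1}$ by induction on $a$, and hence
\begin{equation}\label{dg}
d_cg_a=\begin{cases}q^ag_ad_c&\text{if }a<c,\\ q^{a-c}u_a\cdots u_{c+1}\,g_{c-1}&\text{if }a\ge c.\end{cases}
\end{equation}
In particular $p_cg_c=g_c$ and $p_cg_{c-1}=q^{c-1}g_cd_c$. We therefore have
\begin{equation}\label{pg}
p_c^{\,e}g_{c-1}=q^{c-1}g_cd_c\quad(e\ge1),\qquad p_{i+1}u_{i+1}=u_{i+1}p_i,\qquad d_{i+1}p_{i+1}^{\,e}u_{i+1}=p_i^{\,e+1}\quad(e\ge0),
\end{equation}
where the last two identities are immediate from $d_{i+1}u_{i+1}=p_i$.

\begin{lemma}\label{key}
Let $k$ be a field with $q^2\ne1$, and let $m\ge1$.

(1) If elements $v_1,\dots,v_m$ of a left $\cW_m$-module satisfy
\begin{equation}\label{relation}
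g_1v_1+\dots+g_mv_m=0,
\end{equation}
then $v_1=\dots=v_m=0$.

(2) There is an element $A\in\cW_m$ of degree $-m$ such that $Ag_m=1$ and $Ag_a=0$ for $1\le a<m$.
\end{lemma}

\begin{proof}
First we show that (1) implies (2). Apply (1) to the classes of the standard basis vectors in the module $\cW_m^{\oplus m}/\cW_m(g_1,\dots,g_m)$. They vanish, so $(0,\dots,0,1)=A(g_1,\dots,g_m)$ for some $A$. We may replace $A$ by its component of degree $-m$.

We prove (1) by induction on $m$. The case $m=1$ follows from $d_1u_1=1$. Let $m\ge2$, let $\cM$ be the module, and put $\cM_c=g_1\cM+\dots+g_c\cM$, with $\cM_0=0$. By \eqref{dg}, $d_j\cM_c\subseteq\cM_c$ for $j>c$. By the induction hypothesis,
\begin{equation}\label{ind}
g_cv\in\cM_{c-1}\ \Longrightarrow\ v=0\qquad(1\le c<m).
\end{equation}

\emph{Step 1.} Applying $d_m$ to \eqref{relation} gives $\sum_{a<m}q^ag_ad_mv_a+g_{m-1}v_m=0$. By induction,
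\begin{equation}\label{step1}
d_mv_a=0\quad(a\le m-2),\qquad v_m=-q^{m-1}d_mv_{m-1}.
\end{equation}

\emph{Step 2.} We claim that $d_cv_m=0$ for $1\le c<m$. Put $w=u_{m-1}\cdots u_{c+1}$, a word of length $e=m-1-c$, and apply $d_md_c$ to \eqref{relation}. The terms with $a<c$ land in $\cM_{c-1}$. The terms with $c\le a\le m-2$ vanish by \eqref{dg} and \eqref{step1}. The last two terms are
\begin{align*}
d_md_cg_{m-1}v_{m-1}&=q^{e}q^{m-2}\,wg_{c-1}d_mv_{m-1}=-q^{e-1}wg_{c-1}v_m,\\
d_md_cg_mv_m&=q^{e+1}p_{m-1}wg_{c-1}v_m=q^{e+1}wp_cg_{c-1}v_m.
\end{align*}
Therefore $w(1-q^2p_c)g_{c-1}v_m\in\cM_{c-1}$. Now apply $d_{c+1}\cdots d_{m-1}$, which preserves $\cM_{c-1}$ and satisfies $d_{c+1}\cdots d_{m-1}w=p_c^{\,e}$ by \eqref{pg}. We obtain
\begin{equation}\label{step2}
p_c^{\,e}(1-q^2p_c)g_{c-1}v_m\in\cM_{c-1}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $e\ge1$, the left side is $(1-q^2)q^{c-1}g_cd_cv_m$ by \eqref{pg}, and \eqref{ind} gives the claim.
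\item If $e=0$ and $c\ge2$, then $g_{c-1}v_m\in\cM_{c-1}$. So \eqref{step2} gives $g_cd_cv_m\in\cM_{c-1}$, and \eqref{ind} applies again.
\item If $e=0$ and $c=1$, then $(1-q^2p_1)v_m=0$. Applying $d_1$ gives $(1-q^2)d_1v_m=0$.
\end{itemize}

\emph{Step 3.} Take $A\in\cW_{m-1}$ as in (2) for $m-1$. Applying it to \eqref{relation} gives $v_{m-1}=-Ag_mv_m$. Write $A$ as a combination of normal words $XZ$ of degree $1-m$. These involve only indices less than $m$, and their lengths satisfy $|Z|\ge m-1$. For each of them,
\[
d_mXZg_mv_m=q^{|X|+|Z|}\,Xu_{m-1}\,(d_{m-1}Zg_{m-1})\,v_m .
\]
The element $d_{m-1}Zg_{m-1}$ of $\cW_{m-1}$ has negative degree. It is therefore a multiple of a normal word ending in some $d_c$ with $c<m$, and it kills $v_m$ by Step 2. Thus $d_mv_{m-1}=0$, and $v_m=0$ by \eqref{step1}. The remaining $v_a$ vanish by induction.
\end{proof}

For $\al=(\al_1,\dots,\al_r)$, let $K_\al=g_{\al_r}\cdots g_{\al_1}\varnothing$. This is a tableau of shape $\tilde\al^T$.

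\begin{corollary}\label{indep}
If $k$ is a field and $q^2\ne1$, then the $K_\al$ are linearly independent in $V/N$.
\end{corollary}

\begin{proof}
By Lemma \ref{null} it suffices to consider compositions of a fixed $n$. The case $n=0$ holds because $\varnothing\notin N$. For $n\ge1$, group a linear relation according to the last part of $\al$. It then has the form \eqref{relation} in the $\cW_n$-module $V/N$. By Lemma \ref{key} it splits into relations of smaller degree, and we conclude by induction.
\end{proof}

\section{The image of the $q$-Poirier-Reutenauer algebra}

\subsection{Determination of the image}
Part (1) of the next theorem contains \cite[Theorem 5.2]{Li}. We include a short proof, by the sign argument of \cite{EK,Li}, since it is needed over an arbitrary ring.

\begin{theorem}\label{image}
Let $k$ be a commutative ring and $q\in k$ invertible.

(1) If $q^2=1$, then $I_q=\Sym_q$.

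(2) $I_q=\QSym_q$ if and only if $1-q^2$ is invertible in $k$.
\end{theorem}

\begin{proof}
(1) By \eqref{sign}, $\vs_T=q^{\inv(T)}s_\la$ for an element $s_\la$ depending only on the shape $\la$ of $T$. For a partition $\mu$, formula \eqref{ribbon} gives $\phi(H_\mu)=\sum_{c(T)\preceq\mu}\vs_T$. The shapes occurring in this sum dominate $\mu$, and $\mu$ itself occurs exactly once. By triangularity, every $s_\la$ lies in $\Sym_q$.

(2) There are four tableaux with three boxes. The matrix expressing their $\vs_T$ in the $F_\al$ is block diagonal, with blocks
\[
(1),\qquad\begin{pmatrix}q&q^2\\q^2&q\end{pmatrix},\qquad(q^3).
\]
Its determinant is $q^5(1-q^2)$, so the condition is necessary.

Conversely, let $1-q^2$ be invertible. Each graded piece of $\QSym_q/I_q$ is finitely generated, and its formation commutes with reduction modulo a maximal ideal. By Nakayama's lemma we may assume that $k$ is a field. We must then show that an element $\xi\in\NSym_n$ with $\lan\vs_T,\xi\ran=0$ for all $T$ is zero.

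Define a linear map $\Gamma:\NSym\to V$ by $\Gamma(R_\be)=\sum_{c(Q)=\be}Q$. By \eqref{inverse},
\begin{equation}\label{Gamma}
\lan\vs_T,\xi\ran=\epsilon(D_T\Gamma(\xi)),
\end{equation}
so $\Gamma(\xi)\in N$.

Cut $[n]$ into consecutive blocks of sizes $\al_1,\al_2,\dots$. Then $\Gamma(E_\al)$ is the sum of the tableaux in which the entries of each block lie in successively lower rows. The first $i$ rows of such a tableau contain at most $\sum_j\min(\al_j,i)$ boxes. Equality holds for all $i$ only when the $j$th block occupies rows $1,\dots,\al_j$ for every $j$. Hence
\begin{equation}\label{tri}
\Gamma(E_\al)=K_\al+(\text{tableaux of shapes strictly dominated by }\tilde\al^T).
\end{equation}

Suppose that $\xi=\sum a_\al E_\al\ne0$. Choose $\la$ maximal in the dominance order among the $\tilde\al^T$ with $a_\al\neq0$. The component of $\Gamma(\xi)$ of shape $\la$ is $\sum_{\tilde\al^T=\la}a_\al K_\al$, and it lies in $N$ by Lemma \ref{null}. This contradicts Corollary \ref{indep}.
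\end{proof}

For $q=\pm1$, the $\vs_T$ of a given shape are proportional. The next corollary shows that for all other $q$ this fails for every shape that is not a rectangle.

\begin{corollary}
Let $k$ be a field with $q^2\ne1$. The dimension of the span of the $\vs_T$ of shape $\la$ is at least the number of distinct rearrangements of the parts of $\la^T$.
\end{corollary}

\begin{proof}
For $T$ of shape $\la$ and $\tilde\al=\la^T$, formulas \eqref{Gamma} and \eqref{tri} give $\lan\vs_T,E_\al\ran=\epsilon(D_TK_\al)$. The columns of this matrix, indexed by $\al$, are independent by Corollary \ref{indep}.
\end{proof}

\subsection{The commuting diagram}
We can now decide when the arrow $\PR'_q\to\Sym_q$ of \cite[Prop.~4.4]{Li} exists.

\begin{theorem}\label{diagram}
Let $k$ be a commutative ring and $q\in k$ invertible. Then $\pi'_q(\PR'_q)\subseteq\Sym_q$ if and only if $k=k_1\times k_2$, where $q^2=1$ in $k_1$ and $\phi$ is bijective over $k_2$. Either factor may be zero.
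\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{image}(1). For the converse, put $\de=1-q^2$. We first show that $\de\in\de^2k$, by a computation in degree $4$.

Let $A_i$ be the tableau of shape $(3,1)$ with descent set $\{i\}$, and $B_i$ the tableau of shape $(2,1,1)$ with descent set $[3]\setminus\{i\}$. Let $C_1$ and $C_2$ be the tableaux of shape $(2,2)$ with descent sets $\{2\}$ and $\{1,3\}$ respectively. Listing the permutations gives
\[
\ell(A_i,A_j)=1+|i-j|,\qquad\ell(B_i,B_j)=5-|i+j-4|,\qquad\ell(C_i,C_j)=6-i-j.
\]
Index the ribbons of degree $4$ by their descent sets, and put
\[
\xi=(q^2\de-q)R_{\{1\}}+(1+q^2-q\de)R_{\{2\}}-qR_{\{3\}}+q^2R_{\{1,2\}}-q(1+q^2)R_{\{1,3\}}+q^2R_{\{2,3\}}.
\]
Then $\lan\vs_T,\xi\ran$ takes the following values, and vanishes for every other $T$:
\[
\begin{array}{c|ccccc}
T&A_2&C_1&B_2&C_2&A_3\\\hline
\des(T)&\{2\}&\{2\}&\{1,3\}&\{1,3\}&\{3\}\\
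\lan\vs_T,\xi\ran&q\de-q^2\de^2&-q^5\de&q^6\de&-q^4\de&-q^3\de^2
\end{array}
\]
For each descent set, the sum of these values lies in $\de^2k$. By \eqref{ribbon}, $\lan\Sym_q,\xi\ran\subseteq\de^2k$. So if $\vs_{A_2}\in\Sym_q$, then $\de=b\de^2$ for some $b\in k$.

Now $b\de$ is idempotent. It splits $k$ as $k_1\times k_2$, with $\de=0$ in $k_1$ and $\de$ invertible in $k_2$. Over $k_2$, Theorem \ref{image}(2) gives $\Sym_q=I_q=\QSym_q$. In each degree, $\phi$ is then a surjection between free modules of the same finite rank, so it is bijective.
\end{proof}

In particular, the inclusion fails over $\mathbb Z[q,q^{-1}]$ and over $\mathbb Q[q]/(q\pm1)^2$.

\section{The kernel of the forgetful map}

\subsection{The rational functions $y_n$}
In this subsection $q$ is an indeterminate. For $\al\vDash n$, put $\om_\al=(-1)^{\ell(\al)-1}q^{\nu(\al)}$. Define $b_\be\in\mathbb Q(q)$ for $\be\vDash n$ by
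\begin{equation}\label{rec}
b_{(n)}=1,\qquad b_\be=\sum_{\al\preceq\be}\om_\al b_\al .
\end{equation}
This determines $b_\be$ recursively, because $\om_\be\ne1$ for $\be\ne(n)$. We set $y_n=b_{(1^n)}$.

For $\ga\in\mathbb N^{n-1}$, write $|\ga|=\sum_i\ga_i$ and $\sigma(\ga)=\sum_{a\le b}\max(\ga_a,\dots,\ga_b)$. For $j\ge1$, let $\al^j(\ga)\vDash n$ be the composition with descent set $\{i:\ga_i\ge j\}$. Then
\begin{equation}\label{layers}
|\ga|=\sum_{j\ge1}\bigl(\ell(\al^j(\ga))-1\bigr),\qquad\sigma(\ga)=\sum_{j\ge1}\nu(\al^j(\ga)).
\end{equation}

\begin{lemma}\label{yn}
(1) For complex $q$ with $|q|<1$, the series \eqref{series} converges absolutely to $y_n(q)$. If $y_n(q)=0$ for such a $q$, then $(n-1)|q|^{n/2}\ge1/2$.

(2) Every $b_\be\prod_{m=1}^{\binom n2}(1-q^{2m})$ with $\be\vDash n$ lies in $\mathbb Z[q]$, and $y_n(0)=1$.

(3) $y_n(q^{-1})=q^{\binom n2}y_n(q)$.

(4) If $0<q<1$, then $y_n(q)\ge(1-q)^{n-1}$.
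\end{lemma}

\begin{proof}
(1) By \eqref{nu}, $\nu(\al)\ge n(\ell(\al)-1)/2$. So $\sigma(\ga)\ge n|\ga|/2$ by \eqref{layers}, and
\begin{equation}\label{bound}
\sum_{\ga\ne0}|q|^{\sigma(\ga)}\le(1-|q|^{n/2})^{1-n}-1.
\end{equation}
Consider the sum of $(-1)^{|\ga|}q^{\sigma(\ga)}$ over the $\ga$ supported in $\des(\be)$. Sort its terms according to $\al=\al^1(\ga)$, and subtract $1$ from each nonzero entry of $\ga$. This shows that these sums satisfy \eqref{rec}, so they equal the $b_\be$. The case $\be=(1^n)$ is \eqref{series}. If $y_n(q)=0$, then \eqref{bound} gives
\[
1/2\ge(1-|q|^{n/2})^{n-1}\ge1-(n-1)|q|^{n/2}.
\]

(2) Solving \eqref{rec} expresses $b_\be$ as a sum over strict chains from $(n)$ to $\be$. The denominator of each term is $\prod(1-\om_\al)$, taken over the members $\al\ne(n)$ of the chain. Along a chain the numbers $\nu(\al)$ are distinct and at most $\binom n2$, which gives the first assertion. The second follows from (1).

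(3) M\"obius inversion of \eqref{rec} gives $q^{\nu(\be)}b_\be=\sum_{\al\preceq\be}(-1)^{\ell(\al)-1}b_\al$. Thus the functions $q^{\nu(\be)}b_\be$ satisfy \eqref{rec} with $q^{-1}$ in place of $q$.

(4) To the intervals $J\subseteq[n-1]$ attach independent $\mathbb N$-valued random variables $\eta_J$ with $\mathbb P(\eta_J\ge m)=q^m$. Put $m_i=\min_{J\ni i}\eta_J$. Then $q^{\sigma(\ga)}$ is the probability that $\ga_i\le m_i$ for all $i$. By (1),
\[
y_n(q)=\mathbb E\prod_{i=1}^{n-1}\sum_{t=0}^{m_i}(-1)^t=\mathbb P(\text{every }m_i\text{ is even}).
\]
This event contains the event that $\eta_{\{i\}}=0$ for all $i$, which has probability $(1-q)^{n-1}$.
\end{proof}

\subsection{Primitive elements and defining relations}
Let $k$ be a field. If $q\in k^\times$ is not a root of unity, Lemma \ref{yn}(2) allows us to evaluate the $b_\al$ at $q$. We then put
\[
\Pi_n=\sum_{\al\vDash n}(-1)^{\ell(\al)-1}b_\al H_\al,\qquad Z(q)=\{n\ge1:y_n(q)=0\}.
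\]
Since $\Pi_n=H_n+\cdots$, the $\Pi_n$ generate $\NSym$ freely. We write $\Pi_\al=\Pi_{\al_1}\cdots\Pi_{\al_r}$.

\begin{lemma}\label{prim}
If $q$ is not a root of unity, then $\Pi_n$ spans the space of primitive elements of degree $n$ in $\NSym$, and
\[
\phi(\Pi_n)=q^{\binom n2}y_n(q)\,M_{(n)}.
\]
\end{lemma}

\begin{proof}
Let $\bar H_n=\sum_{\al\vDash n}(-1)^{\ell(\al)}H_\al$ be the coefficient of $s^n$ in the inverse of $H(s)=\sum_nH_ns^n$. Inverting the identity $\Delta H(s)=(H(s)\otimes1)(1\otimes H(s))$ gives $\Delta\bar H_n=\sum_aq^{a(n-a)}\bar H_a\otimes\bar H_{n-a}$. Hence the algebra map defined by $\psi(H_n)=q^{-\binom n2}\bar H_n$ is also a coalgebra map. Up to signs it is the automorphism $\psi_1$ of \cite[\S2.3]{Li}. For $\al\vDash n$,
\[
\psi(H_\al)=q^{\nu(\al)-\binom n2}\sum_{\be\succeq\al}(-1)^{\ell(\be)}H_\be .
\]
So $\psi$ is triangular with diagonal entries $-q^{-\binom n2}\om_\al$, and \eqref{rec} says exactly that $\psi(\Pi_n)=-q^{-\binom n2}\Pi_n$.

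The eigenvalues of $\psi\otimes\psi$ on $\bigoplus_{0<a<n}\NSym_a\otimes\NSym_{n-a}$ are of the form $-q^{-\binom n2}\om_\al$ with $\al\ne(n)$. None of them equals $-q^{-\binom n2}$, since $q$ is not a root of unity. The component of $\Delta\Pi_n$ in this space therefore vanishes, so $\Pi_n$ is primitive.

The antipode $S$ is $-1$ on primitive elements and satisfies $S(ab)=q^{|a||b|}S(b)S(a)$. Hence $S^2\Pi_\al=q^{2\nu(\al)}\Pi_\al$. A primitive element of degree $n$ is fixed by $S^2$, so it is a multiple of $\Pi_n$.

Finally, $\phi(\Pi_n)$ is primitive for deconcatenation, so it is a multiple of $M_{(n)}$. Setting $x_1=1$ and $x_i=0$ for $i>1$ shows that the scalar is $\zeta(\Pi_n)$, where $\zeta$ is the character of $\NSym$ with $\zeta(H_m)=1$ for all $m$. The character $\zeta\psi$ sends $H_1$ to $-1$, and $H_m$ to $0$ for $m\ge2$. Therefore
\[
-q^{-\binom n2}\zeta(\Pi_n)=\zeta\psi(\Pi_n)=-b_{(1^n)}=-y_n(q).\qedhere
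\]
\end{proof}

\begin{theorem}\label{kernel}
Let $k$ be a field and $q\in k^\times$.

(1) Suppose that $q$ is not a root of unity. Then $\Ker\phi$ is the ideal generated by the $\Pi_n$ with $n\in Z(q)$. The algebra $\Sym_q$ is freely generated by the $M_{(n)}$ with $n\notin Z(q)$, and its Hilbert series is
\[
\Bigl(1-\frac t{1-t}+\sum_{n\in Z(q)}t^n\Bigr)^{-1}.
\]

(2) In this case $Z(q)$ is finite. It is empty unless $k$ has characteristic $0$ and $q$ is an algebraic unit.

(3) If $q$ is a root of unity, then the ideal $\Ker\phi$ is not finitely generated. In particular, it is nonzero.
\end{theorem}

\begin{proof}
(1) Define an algebra map $\chi:\NSym\to\QSym_q$ by $\chi(\Pi_n)=M_{(n)}$. It is a coalgebra map, because the $\Pi_n$ and the $M_{(n)}$ are primitive. A nonzero homogeneous element of least degree in $\Ker\chi$ would be primitive. It would then be a multiple of some $\Pi_n$ by Lemma \ref{prim}, which is impossible. So $\chi$ is injective. By Lemma \ref{prim},
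\[
\phi(\Pi_\al)=\Bigl(\prod_iq^{\binom{\al_i}2}y_{\al_i}(q)\Bigr)\chi(\Pi_\al),
\]
and all the assertions follow.

(2) Suppose that $y_n(q)=0$. By Lemma \ref{yn}(2) and (3), both $q$ and $q^{-1}$ are roots of an integer polynomial with constant term $1$. In positive characteristic, $q$ would then lie in a finite field and be a root of unity. So the characteristic is $0$, and $q$ is an algebraic unit.

By Kronecker's theorem, an algebraic integer that is neither zero nor a root of unity has a complex conjugate of modulus greater than $1$. Applying this to $q^{-1}$, we find a conjugate $q'$ of $q$ with $|q'|<1$. We have $Z(q)=Z(q')$, and every $n$ in this set satisfies $(n-1)|q'|^{n/2}\ge1/2$ by Lemma \ref{yn}(1). Hence $Z(q)$ is finite.

(3) Let $q$ have order $m$. The $q$-binomial theorem gives $h_1^m=\sum_ix_i^m$, which is central in $\QSym_q$ and is not a scalar.

Suppose that $\Ker\phi$ is generated by elements of $k\lan H_1,\dots,H_r\ran$, and let $B$ be the quotient of this algebra by those elements. Then $\Sym_q$ is the free product of $B$ with the free algebra on $h_{r+1},h_{r+2},\dots$, so $Bh_{r+1}B\cong B\otimes B$. As $a=h_1^m\in B$ commutes with $h_{r+1}$, we get $a\otimes1=1\otimes a$. Then $a$ is a scalar, a contradiction.
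\end{proof}

Combining Theorems \ref{diagram} and \ref{kernel} gives the answer over a field.

\begin{theorem}\label{field}
Let $k$ be a field and $q\in k^\times$. Then $\pi'_q(\PR'_q)\subseteq\Sym_q$ if and only if one of the following holds:

(1) $q=\pm1$;

(2) $q$ is not a root of unity, and $y_n(q)\ne0$ for all $n$.

\noindent In characteristic $p>0$, condition (2) means that $q$ is transcendental over $\mathbb F_p$.
\end{theorem}

The proof of Theorem \ref{kernel}(2) bounds the $n$ that have to be tested. So condition (2) is a finite check for any given algebraic number $q$.

\begin{example}
From \eqref{rec} we get $y_1=1$ and
\[
y_2=\frac1{1+q},\qquad y_3=\frac{1+q}{(1+q^2)(1+q+q^2)},\qquad y_4=\frac{(1-q^2)(1+2q^2-q^3+2q^4+q^6)}{(1+q^2)(1+q^3)(1+q^4)(1-q^5)}.
\]
The sextic factor equals $q^3(\tau^3-\tau-1)$ with $\tau=q+q^{-1}$. This cubic is irreducible and has nonreal roots, so no zero of the sextic is a root of unity. At these six values, $M_{(4)}$ lies in $I_q$ but not in $\Sym_q$.
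\end{example}

\section{Application to complex parameters}

Let $\cZ\subset\mathbb C$ be the set of zeros of the $y_n$ that are not roots of unity. To show that $\cZ$ is infinite, we study $y_n$ for large $n$ as a power series in $q^n$.

\subsection{The stable expansion}
For $\ga\in\mathbb N^{n-1}$, let $n-a_j$ be the largest part of $\al^j(\ga)$, and put $t(\ga)=\sum_{j\ge1}a_j$. Every entry of $\ga$ is at most $t(\ga)$. By \eqref{nu} and \eqref{layers},
\begin{equation}\label{defect}
\sigma(\ga)\ge n\,t(\ga)/2.
\end{equation}

Suppose that $t(\ga)=t$ and $n>2t$. Then the largest parts of the $\al^j(\ga)$ exceed $n/2$, so they are unique and nested. Moreover $\nu(\al^j(\ga))$ is the sum of $a_j(n-a_j)$ and the value of $\nu$ on the remaining parts, which lies between $0$ and $\binom{a_j}2$. Hence
\[
-t^2\le\sigma(\ga)-tn\le-t.
\]
Now lengthen the largest part of $\al^1(\ga)$ by inserting a zero into $\ga$. This is a bijection from the vectors with $t(\ga)=t$ for $n$ to those for $n+1$. It preserves the nonzero entries of $\ga$ and the number $\sigma(\ga)-tn$. Therefore
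\[
A_t=\sum_{t(\ga)=t}(-1)^{|\ga|}q^{\sigma(\ga)-tn}\qquad(n>2t)
\]
is a Laurent polynomial independent of $n$, with exponents in $[-t^2,-t]$.

Put $\Phi(z)=\sum_{t\ge0}A_tz^t$. For $j\ge1$, define $\Phi_j(z)=\sum_tA_{j,t}z^t$ in the same way, using only the $\ga$ whose entries are all less than $j$. Then $\Phi_1=1$ and $\Phi_j\equiv\Phi\pmod{z^j}$.

Define linear operators on power series by $\mathcal B(s^n)=q^{-\binom n2}s^n$ and $(X_jf)(z)=(z/q)^jf(z/q)$. Define series $G_j(s)$ by $G_0=1-s$ and $G_{j+1}=\mathcal B(1/G_j)$.

\begin{lemma}\label{transfer}
For $j\ge1$ we have $\Phi_{j+1}=G_j(X_j)^{-2}\,\Phi_j$.
\end{lemma}

\begin{proof}
Let $Y_j(n)$ be the part of the sum \eqref{series} in which all entries of $\ga$ are less than $j$. Cut a vector with entries at most $j$ at the entries equal to $j$. This gives a composition $\al$ and, for each part of $\al$, a vector with entries less than $j$. Thus
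\begin{equation}\label{cut}
Y_{j+1}(n)=\sum_{\al\vDash n}\om_\al^{\,j}\prod_iY_j(\al_i).
\end{equation}
Since $Y_1(n)=1$, it follows from \eqref{nu}, \eqref{cut} and induction on $j$ that
\begin{equation}\label{Gj}
1-G_j=(-1)^j\sum_{n\ge1}q^{-j\binom n2}Y_j(n)s^n\qquad(j\ge1).
\end{equation}

Now make the same decomposition for the $\ga$ with $t(\ga)=t$, where $n>2t$. Let $n-a$ be the largest part of $\al$, and let $\ga'$ be the vector attached to it. Then $t=ja+t(\ga')$. The parts to its left and to its right form two arbitrary compositions, possibly empty, of total size $a$. By \eqref{Gj}, summing over them and their vectors contributes $q^{j(\binom n2-\binom{n-a}2)}[s^a]G_j^{-2}$. Summing over $\ga'$ contributes $A_{j,t-ja}\,q^{(t-ja)(n-a)}$. Since $\binom n2-\binom{n-a}2=an-\binom{a+1}2$, we get
\[
A_{j+1,t}=\sum_{0\le a\le t/j}\bigl([s^a]G_j^{-2}\bigr)\,q^{-j\binom{a+1}2-a(t-ja)}A_{j,t-ja}.
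\]
This is the assertion, because $X_j^az^m=q^{-j\binom{a+1}2-am}z^{m+ja}$.
\end{proof}

\begin{lemma}\label{radius}
If $q$ is a primitive cube root of unity, the radius of convergence of $\Phi(z)$ is at most $2/3$.
\end{lemma}

\begin{proof}
For a power series $f=\sum f_nz^n$, put $\|f\|_\rho=\sum|f_n|\rho^n$. As $|q|=1$, the operator $\mathcal B$ preserves this norm and $X_j$ multiplies it by $\rho^j$. If $\|G-1\|_\rho\le\theta<1$, then $\|1/G-1\|_\rho\le\theta/(1-\theta)$. By induction,
\[
\|G_j-1\|_\rho\le\frac{\rho}{1-j\rho}\qquad\text{whenever }j\rho<1.
\]
Let $r=2/3$. Then $jr^j\le8/9$ for all $j$, so $\|G_j\|_{r^j}\le1+9r^j$. By Lemma \ref{transfer}, for every $J\ge2$,
\[
\Phi_2\equiv G_2(X_2)^2\cdots G_J(X_J)^2\,\Phi\pmod{z^{J+1}}.
\]
Letting $J\to\infty$, we obtain $\|\Phi_2\|_r\le\|\Phi\|_r\prod_{j\ge2}(1+9r^j)^2$, and the product converges.

On the other hand, $\Phi_2=G_1(X_1)^{-2}\,1$, so $\|\Phi_2\|_r=\|G_1^{-2}\|_r$. Here
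\[
G_1=\sum_{n\ge0}q^{-\binom n2}s^n=\frac{1+s+q^{-1}s^2}{1-s^3}.
\]
The zeros $s_1,s_2$ of the numerator satisfy $|s_1s_2|=|s_1+s_2|=1$ and $|s_1-s_2|^2=|1-4q^{-1}|=\sqrt{21}$. Hence
\[
|s_1|^2+|s_2|^2=\frac{1+\sqrt{21}}2>\frac94+\frac49,
\]
and one of them has modulus less than $2/3$. So $\|G_1^{-2}\|_r=\infty$, and therefore $\|\Phi\|_r=\infty$.
\end{proof}

\subsection{The exceptional values}

\begin{theorem}\label{complex}
For $k=\mathbb C$, the inclusion $\pi'_q(\PR'_q)\subseteq\Sym_q$ fails if and only if $q$ is a root of unity of order at least $3$ or $q\in\cZ$. Moreover:

(1) $\cZ$ consists of algebraic units, and is stable under inversion and Galois conjugation.

(2) $\cZ$ lies in the annulus $1/3<|q|<3$, and has no accumulation point off the unit circle.

(3) $\cZ$ contains no positive real number. Thus the inclusion holds for every $q>0$, and $\phi$ is bijective for every $q>0$ other than $1$.

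(4) $\cZ$ has infinitely many points off the unit circle.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{field}. Part (1) follows from Theorem \ref{kernel}(2) and Lemma \ref{yn}(3). In the remaining parts we may therefore restrict attention to $|q|\le1$.

Part (2) follows from Lemma \ref{yn}(1). Indeed, $(n-1)3^{-n/2}<1/2$ for all $n$, and for each $r<1$ only finitely many $y_n$ have a zero in $|q|\le r$. Part (3) follows from Lemma \ref{yn}(4) and Theorem \ref{kernel}(1).

Suppose that (4) is false. Each point of $\cZ$ is a zero of only finitely many $y_n$, by Theorem \ref{kernel}(2). So for all large $n$, every zero and pole of $y_n$ lies on the unit circle. By Lemma \ref{yn}(2) and (3), $y_n$ has at most $n^4$ poles and at most $n^4$ zeros, counted with multiplicity. Since $y_n(0)=1$, every Taylor coefficient of $\log y_n$ at $q=0$ then has modulus at most $2n^4$.

Write $\log\Phi=\sum_{t\ge1}L_tz^t$. Like $A_t$, the Laurent polynomial $L_t$ has exponents in $[-t^2,-t]$. Fix a large integer $m$, and put $n=4m^2+1$ and $\Phi^*=\sum_{t\le2m}A_tz^t$. By \eqref{defect},
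\[
y_n\equiv\Phi^*(q^n)\pmod{q^{mn+1}}.
\]
The coefficient of $z^t$ in $\log\Phi^*$ has exponents in $[-2mt,-t]$, and it equals $L_t$ for $t\le2m$. Substitute $z=q^n$. The terms with $t<m$ have exponents at most $(m-1)n<mn-m^2$. The terms with $t>m$ have exponents at least $(m+1)(n-2m)>mn$. The term $L_mq^{mn}$ has exponents in $[mn-m^2,mn-m]$. Hence every coefficient of $L_m$ is a Taylor coefficient of $\log y_n$.

It follows that $|L_m(q)|\le2m^2(4m^2+1)^4$ for $|q|=1$ and all large $m$. Then $\log\Phi$, and hence $\Phi$, converges in the disc $|z|<1$ whenever $|q|=1$. This contradicts Lemma \ref{radius}.
\end{proof}

\end{document}
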